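# Well-posedness and justification of the extended Green–Naghdi equations of arbitrary order

Claude

*Autonomous unpublished manuscript*

Matsuno's extended Green–Naghdi (GN) equations form a hierarchy of fully nonlinear Hamiltonian models. The $n$th model retains the powers of the shallowness parameter up to $\delta^{2n}$. We determine which of these models are well-posed. A closed formula for the hierarchy shows that every odd truncation of the kinetic energy is positive, for any surface and bottom. In one dimension, the odd models are then proved to be well-posed, and the even ones ill-posed. In two dimensions, every model with $n\ge2$ is ill-posed, including the odd ones, whose linear dispersion relations are regular. One additional term in the Hamiltonian repairs the odd models without changing their Poisson bracket, dispersion relation or accuracy. For each odd $n\ge3$, the well-posed models approximate water waves over an uneven bottom with relative error $O(\delta^{2n+2}t)$, and their solutions persist as long as the depth stays away from zero.

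## 1. Introduction

Matsuno [1, 2] extended the GN equations [3] to an arbitrary order $\delta^{2n}$ and showed that the resulting $\delta^{2n}$ models are Hamiltonian for Holm's bracket [4]. He found that their linear dispersion relations are regular for odd $n$ and singular for even $n$, and he suggested that the odd models are the more practical ones. The selection of the relevant models and their rigorous justification were left open [2, §6].

The case $n=1$ is well understood; see Li [5], Alvarez-Samaniego & Lannes [6], Lannes [7], Fujiwara & Iguchi [8] and Duchêne & Israwi [9]. Khorbatly, Zaiter & Israwi [10] and Khorbatly & Israwi [11] treated $n=2$ in one dimension, after modifying the equations to reverse the sign of the fourth-order operator. Choi [12] compared the linear stability of expansions in different velocities, and Duchêne [13] surveys high-order models.

Arbitrarily high accuracy was proved by Iguchi [14] for a different family, the Isobe–Kakinuma models. That result concerns times of order one, and the number of unknowns and of constraints on the data grows with the order. Iguchi also pointed out that Matsuno's models lacked a justification. To our knowledge, no nonlinear existence theorem has been available for any $n\ge3$.

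Here we treat all orders. The outcome for Matsuno's models is as follows.

| | one dimension | two dimensions |
|---|---|---|
| $n=1$ | well-posed (known) | well-posed (known) |
| odd $n\ge3$ | well-posed and justified | ill-posed; well-posed and justified after the correction (2.6) |
| even $n$ | ill-posed | ill-posed |

The positive results hold over an uneven bottom. The negative ones hold already over a flat bottom.

Let $x\in\mathbb R^d$, $d=1,2$. The dimensionless water wave problem is

$$\delta^2\Delta\phi+\phi_{zz}=0\quad(-1+B<z<\zeta),\qquad \phi_z=\delta^2\nabla B\cdot\nabla\phi\quad(z=-1+B),\tag{1.1}$$

$$\zeta_t+\nabla\phi\cdot\nabla\zeta=\delta^{-2}\phi_z,\qquad \phi_t+\tfrac12|\nabla\phi|^2+\tfrac12\delta^{-2}\phi_z^2+\zeta=0\quad(z=\zeta).\tag{1.2}$$

Here $\nabla$ and $\Delta$ are horizontal, $B=\beta b$ with $b\in H^\infty(\mathbb R^d)$ fixed, and $h=1+\zeta-B$ is the depth. The amplitude parameter $\epsilon$ of [2] is absorbed in $\zeta$ and $\phi$, so it will appear as the size of the data. We assume $\delta,\epsilon\in(0,1]$ and $\beta\in[0,1]$, and put

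$$\nu=\max(\epsilon,\beta).$$

The $H^k(\mathbb R^d)$ norm is written $|\cdot|_k$, the sup norm $|\cdot|_\infty$, and the $L^2$ pairing $(\cdot,\cdot)$. Constants may depend on $b$, on the model and on the Sobolev index.

Section 2 gives the closed formula and the positivity of the energy. Well-posedness is proved in §3, the error estimate in §4, and ill-posedness in §5. Section 6 concludes, and three appendices contain the technical estimates.

## 2. The extended Green–Naghdi equations in closed form

### (a) Kinetic energy

Let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ be the $L^2$ product and norm over the fluid domain. A bar denotes the depth average, and $\Pi U=U-\overline U$. For a horizontal field $U(x,z)$ and a scalar $W(x,z)$, define

$$LU=-\nabla\cdot\int_{-1+B}^zU\,dz',\qquad L^*W=\nabla\int_z^\zeta W\,dz'.\tag{2.1}$$

The field $(U,LU)$ is divergence free and tangent to the bottom. Integrating it against the full gradient of $\int_z^\zeta W\,dz'$ gives $\langle LU,W\rangle=\langle U,L^*W\rangle$. In the coordinate $\sigma\in[0,1]$ defined by $z=-1+B+\sigma h$,

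$$\begin{aligned}LU&=-\nabla\cdot\Big(h\int_0^\sigma U\,d\sigma'\Big)+(\nabla B+\sigma\nabla h)\cdot U,\\ L^*W&=\nabla\Big(h\int_\sigma^1W\,d\sigma'\Big)+(\nabla B+\sigma\nabla h)W,\end{aligned}\tag{2.2}$$

where $\nabla$ is now taken at fixed $\sigma$.

For a solution of (1.1), put $U=\nabla\phi$, $W=\delta^{-2}\phi_z$, $u=\overline U$, $\psi=\phi|_{z=\zeta}$ and $V=\nabla\psi$. Then

$$W=LU,\qquad U+\delta^2L^*LU=V.\tag{2.3}$$

Since $V$ is independent of $z$, the second equation splits into

$$U=u-\delta^2\Pi L^*LU,\qquad V=u+\delta^2\,\overline{L^*LU}.\tag{2.4}$$

Hence $(1+\delta^2A)W=Lu$, where $A=L\Pi L^*$ is symmetric and nonnegative. The kinetic energy is

$$\tfrac12\int hu\cdot V\,dx=\tfrac12\int h|u|^2dx+\tfrac12\delta^2\langle W,Lu\rangle.$$

Expanding $(1+\delta^2A)^{-1}$ and truncating the energy at order $\delta^{2n}$, we obtain

$$K_n=\frac12\int h|u|^2dx+\frac12\sum_{j=1}^n(-1)^{j-1}\delta^{2j}\|E_ju\|^2,\qquad E_{2i+1}=A^iL,\quad E_{2i+2}=\Pi L^*A^iL.\tag{2.5}$$

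This is the kinetic energy of the $\delta^{2n}$ model. Indeed, (2.3) states that $W=LU$, that $U_z=\delta^2\nabla W$, and that $V=U+\delta^2W\nabla\zeta$ at the surface. The recursions of [2, §2(b)] solve these relations in powers of $\delta^2$ for given $u$. By (2.4), the formal solution is unique.

### (b) The $\delta^{2n}$ models

For odd $n=2r+1$ and a fixed $\gamma\ge0$, define a symmetric bilinear form $a$ and an operator $T$ by

$$a(u,u)=(Tu,u)=2K_n+\gamma\delta^{2n}\int h^{2n+1}(\Delta^r\operatorname{rot}u)^2dx,\tag{2.6}$$

where $\operatorname{rot}u=\partial_1u_2-\partial_2u_1$. The last term is omitted if $d=1$ or $n$ is even. Matsuno's models are those with $\gamma=0$.

The choice $\gamma>0$ is another truncation of the same physical energy. The last integral, with $V$ in place of $u$, vanishes for potential flow. It may therefore be added before truncating, and since $V=u+O(\delta^2)$, the result is (2.6). The added term affects neither one-dimensional solutions nor the linear dispersion relation.

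Let $m=Tu$, and let $K_h$ be the variational derivative of $\frac12a(u,u)$ with respect to $h$ at fixed $u$. With the bracket of [2, (4.20)], the Hamiltonian $H=\frac12a(u,u)+\frac12|\zeta|_0^2$ generates

$$h_t+\nabla\cdot(hu)=0,\qquad \mathcal Dm+m_i\nabla u_i+h\nabla(\zeta-K_h)=0.\tag{2.7}$$

Here $\mathcal Df=f_t+\partial_i(u_if)$, and repeated indices are summed. In terms of $V=m/h$, the second equation is

$$V_t+\nabla(u\cdot V+\zeta-K_h)+(\operatorname{rot}V)u^\perp=0,\qquad u^\perp=(-u_2,u_1).\tag{2.8}$$

The condition $\operatorname{rot}V=0$ is therefore preserved in time. We call such solutions irrotational.

As an example, take $B=0$, measure $z$ from the bottom, and put $D=\nabla\cdot u$. Then

$$E_1u=-zD,\qquad E_2u=\tfrac12\big(z^2-\tfrac13h^2\big)\nabla D,\qquad E_3u=-\tfrac16(z^3-h^2z)\Delta D+\tfrac13zh\nabla h\cdot\nabla D.\tag{2.9}$$

The two-dimensional $\delta^6$ model thus has

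$$\begin{aligned}a(u,u)=\int\Big[&h|u|^2+\frac{\delta^2}3h^3D^2-\frac{\delta^4}{45}h^5|\nabla D|^2+\gamma\delta^6h^7(\Delta\operatorname{rot}u)^2\\&+\frac{\delta^6}{945}\big\{2h^7(\Delta D)^2+14h^6(\nabla h\cdot\nabla D)\Delta D+35h^5(\nabla h\cdot\nabla D)^2\big\}\Big]dx.\end{aligned}$$

For $d=1$, an integration by parts recovers [2, (4.28)].

### (c) Positivity

The positivity proved in [2, Appendix A] for $h=1$, $B=0$ extends to every configuration.

**Theorem 1.** *Let $n=2r+1$. There is $c_n>0$, depending only on $n$, such that for all $B$ and all $h>0$,*

$$a(u,u)\ge\int h|u|^2dx+\delta^{2n}\int h^{2n+1}\big\{c_n(\Delta^r\nabla\cdot u)^2+\gamma(\Delta^r\operatorname{rot}u)^2\big\}dx.\tag{2.10}$$

*Proof.* Put $W_i=(\delta^2A)^iLu$. The sum in (2.5), divided by $\delta^2$, equals

$$\sum_{i=0}^r\|W_i\|^2-\sum_{i=0}^{r-1}\langle W_i,W_{i+1}\rangle=\frac12\|W_0\|^2+\frac12\|W_r\|^2+\frac12\sum_{i=0}^{r-1}\|W_{i+1}-W_i\|^2.$$

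The sum is therefore at least $\frac12\delta^{2n}\|A^rLu\|^2$.

By (2.1), if $W$ is a polynomial in $z$ with leading term $w(x)z^k$, then $AW$ is a polynomial with leading term $\Delta w\,z^{k+2}/((k+1)(k+2))$. Thus $A^rLu$ has leading term $-(\Delta^r\nabla\cdot u)z^n/n!$. By translation and scaling, the squared $L^2$ norm of a monic polynomial of degree $n$ on an interval of length $h$ is at least $h^{2n+1}$ times a positive constant depending only on $n$. Applying this at each $x$ gives (2.10). ∎

## 3. Well-posedness of the odd models

Throughout §§3 and 4, $n\ge3$ is odd, and either $d=1$, or $d=2$ and $\gamma>0$. If $h\ge h_*>0$, Theorem 1 and Plancherel's identity give

$$a(u,u)\ge C(h_*)^{-1}\big(|u|_0^2+\delta^{2n}|u|_n^2\big).\tag{3.1}$$

### (a) Structure of the equations

Let $\mathcal P_j$ be the set of linear combinations of products

$$h^p\,\partial^{\alpha_1}f_1\cdots\partial^{\alpha_k}f_k,\qquad p\in\mathbb Z,\quad|\alpha_1|+\dots+|\alpha_k|\le j-1.$$

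Each $f_i$ is $h$, or a component of $\nabla B$, of $\nabla^2B$, of one of the vector fields $u,v,w$, or of its gradient.

We have $E_1u=u\cdot\nabla B-\sigma h\nabla\cdot u$. By (2.2) and induction, $E_ju$ is a polynomial in $\sigma$ with coefficients in $\mathcal P_j$. Consequently $a(u,v)-\int hu\cdot v\,dx$ is a finite sum of terms

$$\delta^{2j}\int\Phi\Phi'\,dx,\qquad\Phi,\Phi'\in\mathcal P_j,\quad1\le j\le n.\tag{3.2}$$

Let $a'[\dot h]$ be the derivative of $a$ with respect to $h$ in the direction $\dot h$, and set

$$a_w(u,v)=-a'[\nabla\cdot(hw)](u,v)-a(w\cdot\nabla u,v)-a(u,w\cdot\nabla v).$$

The three terms each contain one derivative more than (3.2) allows, but these derivatives cancel.

**Lemma 1.** *The trilinear form $a_w(u,v)$ is a finite sum of terms (3.2).*

*Proof.* For a differential expression $\Phi$, let $\mathfrak d\Phi$ be $w\cdot\nabla\Phi$ minus the variation of $\Phi$ when $(h,u,v)$ varies by $(\nabla\cdot(hw),w\cdot\nabla u,w\cdot\nabla v)$. The operation $\mathfrak d$ obeys Leibniz's rule, and

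$$\mathfrak dh=-h\nabla\cdot w,\quad\mathfrak du=\mathfrak dv=0,\quad\mathfrak d\nabla B=w\cdot\nabla\nabla B,\quad\mathfrak d\partial^\alpha f=\partial^\alpha\mathfrak df-[\partial^\alpha,w\cdot\nabla]f.$$

In each term of the commutator, one derivative is absorbed in the factor $\nabla w$. Hence $\mathfrak d\Phi,\mathfrak d\Phi'\in\mathcal P_j$ for the factors occurring in $a$. The contribution of $\int\Phi\Phi'dx$ to $a_w$ is $\int\{\mathfrak d(\Phi\Phi')+(\nabla\cdot w)\Phi\Phi'\}dx$. That of $\int hu\cdot v\,dx$ is zero. ∎

This is an Eulerian form of the cancellation used by Ebin & Marsden [15] for Euler's equations, and by Inci [16] for the one-dimensional GN equations.

Write $D_t=\partial_t+u\cdot\nabla$. The mass equation gives $(\mathcal DTw,v)=a(D_tw,v)+a_u(w,v)$, and hence

$$\frac d{dt}a(w,w)=2(\mathcal DTw,w)-a_u(w,w).\tag{3.3}$$

Define $J$ and $Q$ by $(J,v)=\frac12a_v(u,u)$ and $(Q,v)=a_u(u,v)-(J,v)$. Then $J=h\nabla K_h-m_i\nabla u_i$, so the momentum equation has the two forms

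$$\mathcal DTu+h\nabla\zeta=J,\qquad TD_tu+h\nabla\zeta+Q=0.\tag{3.4}$$

Conservation of $H$ follows from (3.3) and (3.4).

Put $S=T-h$. By (3.2) and Lemma 1, in components,

$$Sw=\sum\delta^{2j}\partial^\kappa(c\,\partial^\mu w),\qquad J,\,Q=\sum\delta^{2j}\partial^\kappa(c\,\partial^\mu u\,\partial^{\mu'}u).\tag{3.5}$$

Here $1\le j\le n$ and $|\kappa|,|\mu|,|\mu'|\le j$. Each coefficient $c$ is a smooth function of derivatives of $B$, and of $h$ and its derivatives up to order $j-1$.

### (b) Existence and continuation

In this subsection $\delta$ is fixed, and $Z^k=H^{k-1}\times H^k$.

**Theorem 2.** *Let $k\ge n+1$ be an integer, and let $(\zeta_0,u_0)\in Z^k$ satisfy $\inf h_0>0$. Then (2.7) has a unique maximal solution of positive depth in $C([0,t_*);Z^k)\cap C^1([0,t_*);Z^{k-1})$, depending continuously on the data. If $t_*<\infty$, then*

$$\inf_{0\le t<t_*}\ \inf_x\,h(x,t)=0.$$

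*In particular, $t_*$ does not depend on $k$.*

*Proof.* By (3.4), $y=(\zeta,u)$ solves

$$y_t+u\cdot\nabla y=\mathcal F(y),\qquad\mathcal F(y)=\big(u\cdot\nabla B-h\nabla\cdot u,\ -T^{-1}(h\nabla\zeta+Q)\big).\tag{3.6}$$

We claim that, for each $l\ge n$, the map $\mathcal F:Z^l\to Z^l$ is bounded and Lipschitz on bounded sets where $h\ge h_*$.

Since $n-1>d/2$, the Gagliardo–Nirenberg inequalities give

$$\Big|\prod_i\partial^{\alpha_i}f_i\Big|_0\le C\prod_i|f_i|_{n-1}\quad\text{if}\quad\sum_i|\alpha_i|\le n-1.$$

By (3.2) and Lemma 1, the operator $T:H^n\to H^{-n}$ and the element $Q\in H^{-n}$ are therefore bounded and Lipschitz functions of $y\in Z^n$. The operator $T$ is invertible by (3.1). This proves the claim for $l=n$.

For $l>n$, up to $l-n$ derivatives of $Tw$ or $Q$ produce expressions of the same form, whose factors still lie in $H^{n-1}$. So the same holds for $T:H^l\to H^{l-2n}$ and $Q\in H^{l-2n}$. The bound for $T^{-1}$ follows by induction from $T\partial w=\partial(Tw)-[\partial,T]w$, justified by difference quotients. The claim follows.

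The same estimates give Lipschitz dependence on $B$ in a high Sobolev norm. Applying them to $(y,B)$ and its translates, we obtain

$$|\mathcal F(y)|_{Z^{l+1}}\le C(h_*,|y|_{Z^l})\,(1+|y|_{Z^{l+1}}),\qquad l\ge n.\tag{3.7}$$

We now apply Kato's theorem [17] to (3.6) in the pair $Z^k\subset Z^{k-1}$. Its hypotheses on $u\cdot\nabla$ are the usual transport and commutator estimates, valid since $k-1>d/2+1$. Its hypotheses on $\mathcal F$ are boundedness in $Z^k$ and Lipschitz continuity in both norms on bounded subsets of $Z^k$. These hold by the claim, once $h$ is replaced in $T$ and $Q$ by a smooth positive truncation. The truncation is inactive for a short time, because $h_t$ is bounded. We obtain existence, uniqueness and continuous dependence, for a time depending only on $|y(0)|_{Z^k}$ and $\inf h_0$.

Finally, suppose that $t_*<\infty$ and $h\ge h_*>0$ on $[0,t_*)$. Conservation of $H$ and (3.1) bound $|u|_n$, and hence $|\nabla u|_\infty$. The first equation of (3.6) is linear in $\zeta$, so the transport estimate bounds $|\zeta|_{n-1}$. Thus $y$ is bounded in $Z^n$. If $y$ is bounded in $Z^l$, where $n\le l<k$, then (3.7) and Gronwall's inequality bound it in $Z^{l+1}$. Hence $y$ is bounded in $Z^k$ and can be continued, a contradiction. ∎

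### (c) Estimates uniform in the parameters

Fix an integer $s\ge4n+8$. With $\Lambda=(1-\delta^2\Delta)^{1/2}$, define

$$|f|_{X^k}=|\Lambda^nf|_k,\qquad|f|_{Y^k}=|\Lambda^{-n}f|_k.$$

The next lemma will yield both the existence time and the error estimate.

**Lemma 2.** *Let $(\zeta,u)$ and $(\tilde\zeta,\tilde u)$ belong to $C^1([0,t_0];H^\infty)$. Suppose that the first solves (2.7), and the second solves (2.7) with a source $f$ on the right of the momentum equation. Assume that $h,\tilde h\ge h_*>0$ and*

$$|(\tilde\zeta,\tilde u)|_{s+2n+1}+|\tilde u_t|_{s+n}\le\epsilon M,\qquad|\zeta|_{X^{s-1}}\le M,\qquad|\zeta|_s+|u|_{X^s}\le\epsilon R.\tag{3.8}$$

*Put $\theta=\zeta-\tilde\zeta$, $v=u-\tilde u$ and $N=|\theta|_s+|v|_{X^s}+\epsilon|\theta|_{X^{s-1}}$. Then*

$$N(t)\le C_0e^{C_1\nu t}\Big(N(0)+C_1\int_0^t|f|_{Y^s}dt'\Big),\tag{3.9}$$

*where $C_0=C_0(h_*,M)$ and $C_1=C_1(h_*,M,R)$ are independent of $\delta,\epsilon,\beta$.*

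*Proof.* A tilde marks quantities formed from $(\tilde\zeta,\tilde u)$. Put $G=Su-\tilde S\tilde u$. In the spirit of [8, 9], we correct the differentiated velocity. For $|\alpha|\le s$, define $v_\alpha$ by $Tv_\alpha=h\partial^\alpha v+\partial^\alpha G$. Equivalently,

$$v_\alpha=\partial^\alpha v+R_\alpha,\qquad R_\alpha=T^{-1}\big([\partial^\alpha,S]v+\partial^\alpha(S-\tilde S)\tilde u\big).\tag{3.10}$$

Appendix A deduces the following estimates from (3.1) and (3.5):

$$|Sw|_{Y^k}\le C_0|w|_{X^k},\qquad|(S-\tilde S)w|_{Y^k}\le C_0|\theta|_{X^{s-1}}|w|_{X^k}\quad(k=s-1,s),\tag{3.11a}$$

$$|J-\tilde J|_{Y^s}+|Q-\tilde Q|_{Y^s}\le C_1\epsilon N,\qquad|a_u(w,w)|\le C_1\epsilon|w|_{X^0}^2,\tag{3.11b}$$

$$|[\partial^\alpha,S]w|_{Y^0}\le C_0|w|_{X^{|\alpha|-1}}\quad(\alpha\ne0),\qquad|T^{-1}w|_{X^k}\le C_0|w|_{Y^k}\quad(0\le k<s),\tag{3.11c}$$

$$|R_\alpha|_1\le C_1\nu N,\qquad|\partial_i[\partial^\alpha,u_i]G|_{Y^0}\le C_1\epsilon N.\tag{3.11d}$$

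Introduce the energy

$$\mathcal E=\sum_{|\alpha|\le s}\big\{|\partial^\alpha\theta|_0^2+a(v_\alpha,v_\alpha)\big\}+\epsilon^2\delta^{2n}|\theta|_{s+n-1}^2.$$

By (3.11a, c),

$$|R_\alpha|_{X^0}\le C_0\big(|v|_{X^{|\alpha|-1}}+\epsilon|\theta|_{X^{s-1}}\big),$$

where the first term is absent for $\alpha=0$. Induction on $|\alpha|$ gives $C_0^{-1}N^2\le\mathcal E\le C_0N^2$.

*Mass equation.* We have $D_t\theta=-\theta\nabla\cdot u-\nabla\cdot(\tilde hv)$. The tame transport estimate yields

$$\delta^n\frac d{dt}|\theta|_{s+n-1}\le C_0\big(|u|_{X^s}|\theta|_{X^{s-1}}+|v|_{X^s}\big)\le C_1N,\qquad|\theta_t|_{s-1}\le C_1N.\tag{3.12}$$

After applying $\partial^\alpha$, the only terms with $|\alpha|+1$ space derivatives of $\theta$ or $v$ are $u\cdot\nabla\partial^\alpha\theta$ and $h\nabla\cdot\partial^\alpha v$. All the others are bounded in $L^2$ by $C_1\nu N$. By (3.11d), therefore,

$$|D_t\partial^\alpha\theta+\nabla\cdot(hv_\alpha)|_0\le C_1\nu N.\tag{3.13}$$

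*Momentum equation.* Since $\mathcal D(hw)=hD_tw$, the first form in (3.4) gives

$$h(D_tv+\nabla\theta)+\mathcal DG=F-f,$$

$$F=J-\tilde J-\theta(\tilde D_t\tilde u+\nabla\tilde\zeta)-hv\cdot\nabla\tilde u-\partial_i(v_i\tilde S\tilde u).$$

Here $|F|_{Y^s}\le C_1\epsilon N$. For the last term of $F$, we use the factor $\delta^2$ in $\tilde S$ and $\delta|v|_{s+1}\le|v|_{X^s}$.

The second form in (3.4) gives

$$T(D_tv+v\cdot\nabla\tilde u)=-(T-\tilde T)\tilde D_t\tilde u-(h\nabla\zeta-\tilde h\nabla\tilde\zeta)-(Q-\tilde Q)-f.$$

Hence $|D_tv|_{s-1}\le C_1(N+|f|_{Y^s})$ by (3.11a–c). Differentiating the first form, we find

$$\mathcal DTv_\alpha+h\nabla\partial^\alpha\theta=\partial^\alpha(F-f)-[\partial^\alpha,h](D_tv+\nabla\theta)-h[\partial^\alpha,u\cdot\nabla]v-\partial_i[\partial^\alpha,u_i]G.$$

Since $|\nabla h|_{s-1}\le C_1\nu$, the usual commutator estimate and (3.11d) show that

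$$|\mathcal DTv_\alpha+h\nabla\partial^\alpha\theta|_{Y^0}\le C_1(\nu N+|f|_{Y^s}).\tag{3.14}$$

Now differentiate $\mathcal E$, using (3.3) and (3.12)–(3.14). The terms $(\nabla\cdot(hv_\alpha),\partial^\alpha\theta)$ and $(h\nabla\partial^\alpha\theta,v_\alpha)$ cancel. What remains is

$$\mathcal E'\le C_1\big(\nu\mathcal E+|f|_{Y^s}\mathcal E^{1/2}\big),$$

and (3.9) follows. ∎

**Theorem 3.** *Suppose that $1-B\ge h_*>0$, $h_0\ge2h_*$ and*

$$|\zeta_0|_s+|\zeta_0|_{X^{s-1}}+|u_0|_{X^s}\le\epsilon M_0.$$

*There are $\tau,C>0$, depending on $h_*,M_0$ but not on $\delta,\epsilon,\beta$, such that the solution exists on $[0,\tau/\nu]$. On this interval, $h\ge h_*$ and $|\zeta|_s+|u|_{X^s}\le C\epsilon$.*

*Proof.* By Theorem 2, we may assume that the data lie in $H^\infty$. Apply Lemma 2 with $(\tilde\zeta,\tilde u)=0$, $f=0$, $M=M_0+1$ and $R=3C_0M_0$, where $C_0\ge1$. As long as its hypotheses hold and $e^{C_1\nu t}\le2$, we have $N\le2C_0M_0\epsilon$.

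By (3.12), and the same transport estimate in the norm $X^{s-1}$, we then have

$$|h-h_0|_\infty\le C_1\epsilon t,\qquad|\zeta|_{X^{s-1}}\le M_0+C_1\epsilon t.$$

For $\nu t\le\tau$ with $\tau$ small, the hypotheses on $(\zeta,u)$ therefore hold strictly. A continuity argument and Theorem 2 finish the proof. ∎

### (d) Remark

A further change gives global solutions for data of any size. Add $\delta^{2n+2}|\nabla^nu|_0^2$ to $a(u,u)$. This term has the form (3.2), with an extra factor $\delta^2\le1$, and it has the size of the residual in §4. Thus Theorems 2 and 3, and Theorem 4 below, remain valid.

For fixed $\delta$, the energy now bounds $|\nabla^nu|_0$, $\int h|u|^2dx$ and the measure of $\{h<1/2\}$. Combining the inequality

$$|u|_0^2\le2\int h|u|^2dx+\operatorname{meas}\{h<1/2\}\,|u|_\infty^2$$

with $|u|_\infty^2\le\lambda|u|_0^2+C_\lambda|\nabla^nu|_0^2$ for small $\lambda$, we bound $|u|_n$. Then $D_th=-h\nabla\cdot u$ gives $h\ge e^{-Ct}\inf h_0$, so $t_*=\infty$. A similar mechanism gives geodesic completeness of high-order Sobolev metrics [18].

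## 4. Relation to the water wave problem

### (a) Consistency

Consider a solution of (1.1)–(1.2) on $[0,\tau/\nu]$, with $(\zeta,\nabla\psi)$ continuous in $H^\infty$, such that

$$h\ge2h_*>0,\qquad|(\zeta,\nabla\psi)|_{s'}\le\epsilon M_0.\tag{4.1}$$

The index $s'=s'(s,n)$ is sufficiently large.

Such solutions are provided by [6] and [7, Theorem 4.16]. If the initial $(\zeta,\nabla\psi)/\epsilon$ is smooth and bounded in a high Sobolev norm, and the initial depth and Rayleigh–Taylor coefficient have positive lower bounds, then (4.1) holds with $\tau,h_*,M_0$ independent of $\delta,\epsilon,\beta$. The Rayleigh–Taylor condition is automatic for small $\delta$.

**Lemma 3.** *Under (4.1), the pair $(\zeta,u)$, where $u=\overline{\nabla\phi}$, satisfies the first bound in (3.8) for some uniform $M$. It solves (2.7) with a source $f$ in the momentum equation, and $|f|_s\le C\epsilon\delta^{2n+2}$.*

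*Proof.* By Appendix B, $U$ and its time derivative at fixed $\sigma$ are $O(\epsilon)$ in $L^2_\sigma H^k_x$, for any prescribed $k$ if $s'$ is large. This gives the bound in (3.8). By (2.2), each application of $L$ or $L^*$ costs one horizontal derivative, uniformly in $\delta$.

*The exact equations.* For an arbitrary field $U$, let

$$\mathcal K(h,U)=\tfrac12\big(\|U\|^2+\delta^2\|LU\|^2\big).$$

Let $\Theta(U)$ be its variational derivative with respect to $h$, with $U(x,\sigma)$ fixed. By (2.2), $\Theta(U)$ is quadratic in $U$ and involves only horizontal derivatives and integrals in $\sigma$.

We evaluate $\Theta$ at the exact flow, writing $U_s,W_s$ for surface values. A variation $\dot h$ induces a variation $\dot U$ at fixed $z$. Since the depth average is unchanged, $\int\dot U\,dz=(u-U_s)\dot h$. The operator $L$ in (2.1) does not involve $h$, so (2.3) gives

$$\Theta(U)=\tfrac12\big(|U_s|^2+\delta^2W_s^2\big)+V\cdot(u-U_s).$$

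The gradient of Bernoulli's equation is [2, (2.9)]

$$V_t+\nabla\big(U_s\cdot V-\tfrac12|U_s|^2-\tfrac12\delta^2W_s^2+\zeta\big)=0.\tag{4.2}$$

Comparison with (2.8) shows that (2.7) holds exactly if $m$ and $K_h$ are replaced by $hV$ and $\Theta(U)$.

*The truncation.* Put

$$U^n=\sum_{j=0}^n(-\delta^2\Pi L^*L)^ju,\qquad V^n=\frac1h\frac{\delta K_n}{\delta u}=u+\delta^2\,\overline{L^*LU^{n-1}}.$$

By (2.4),

$$U-U^n=(-\delta^2\Pi L^*L)^{n+1}U,\qquad V-V^n=\delta^2\,\overline{L^*L(-\delta^2\Pi L^*L)^nU}.\tag{4.3}$$

Both differences, and their time derivatives, are $O(\epsilon\delta^{2n+2})$. Moreover, identically in $(h,u)$,

$$U^n+\delta^2L^*LU^n=V^n+\delta^{2n+2}\mathfrak r,\qquad\mathfrak r=L^*L(-\Pi L^*L)^nu.$$

Pairing with $U^n$ gives

$$\mathcal K(h,U^n)=K_n+\tfrac12\delta^{2n+2}\langle\mathfrak r,U^n\rangle.$$

Differentiate this identity with respect to $h$ at fixed $u$. The variation of $U^n(x,\sigma)$ has zero depth average, so it is orthogonal to $V^n$. Hence $\delta K_n/\delta h-\Theta(U^n)$ is $\delta^{2n+2}$ times a differential expression that is quadratic in $u$ and polynomial in $\delta^2$. By (4.3),

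$$\delta K_n/\delta h=\Theta(U)+O(\epsilon\delta^{2n+2}).$$

Finally, $\operatorname{rot}V=0$ and (2.4) show that $\operatorname{rot}u$ and its time derivative are $O(\epsilon\delta^2)$. The term with $\gamma$ thus contributes $O(\epsilon\delta^{2n+2})$ to $m$, $m_t$ and $K_h$.

Altogether, $m-hV$, its time derivative, and $K_h-\Theta(U)$ are $O(\epsilon\delta^{2n+2})$ in $H^{s+1}$. Substitution in (2.7) proves the lemma. ∎

### (b) Error estimate

**Theorem 4.** *Let $\zeta^{\rm w}$ and $u^{\rm w}$ be the elevation and depth-averaged velocity of a water wave satisfying (4.1) on $[0,\tau/\nu]$, with any $\tau>0$. There are $c,C>0$, independent of $\delta,\epsilon,\beta$, such that the solution of (2.7) with the same initial data exists and satisfies*

$$|\zeta-\zeta^{\rm w}|_s+|u-u^{\rm w}|_{X^s}\le C\,\epsilon\,\delta^{2n+2}\,t\qquad\text{for}\quad0\le t\le\min\big(\tau/\nu,\ c\,\delta^{-2n-2}\big).$$

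*Proof.* Take $(\tilde\zeta,\tilde u)=(\zeta^{\rm w},u^{\rm w})$ in Lemma 2, so that $N(0)=0$. Choose $\lambda\in(0,1]$ so small that $N\le\lambda\epsilon$ implies $h\ge h_*$. While $N\le\lambda\epsilon$, the bounds (3.8) hold with fixed $M,R$, and the solution can be continued by Theorem 2. Lemmas 2 and 3 then give $N\le C\epsilon\delta^{2n+2}t$. With $c=\lambda/(2C)$, this is at most $\lambda\epsilon/2$ on the stated interval, which closes the argument. ∎

## 5. Ill-posedness of the remaining models

In this section $B=0$, $\gamma=0$, and $\delta$ is fixed. We measure $z$ from the bottom.

### (a) Reduction of the odd models in two dimensions

Let $d=2$, $n=2r+1\ge3$ and $\ell=n-2$. By (2.9), the functional $K_n-\frac12\int h|u|^2dx$ depends only on $D=\nabla\cdot u$ and $h$. Denote its variational derivatives with respect to $D$ and $h$ by $p$ and $F$. An irrotational solution satisfies

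$$u=V+\frac{\nabla p}h,\qquad\zeta_t+u\cdot\nabla\zeta+hD=0,\qquad V_t+\nabla\big(u\cdot V-\tfrac12|u|^2+\zeta-F\big)=0.\tag{5.1}$$

For $j\ge2$, $E_ju$ contains $j-1$ derivatives in total, and at least one of them falls on $D$. The highest derivatives in the energy are thus $\partial^{\ell+1}D$ and $\partial^\ell h$. They occur only in $E_nu$, which is affine in them.

Let $\mathcal N$ be the inverse of $\partial_z^2$ on $(0,h)$ with Dirichlet conditions. By (2.1), $A=\mathcal N\Delta$ up to terms containing derivatives of $h$. Applying $A^{r-1}$ to $E_3u$ in (2.9), we find that the terms of $E_nu$ containing the highest derivatives are

$$-(\mathcal N^rz)\,\Delta^rD+\tfrac13h\,(\mathcal N^{r-1}z)\,\nabla D\cdot\nabla\Delta^{r-1}h.$$

The linearization of $(p,F)$ with respect to $(D,h)$ is therefore a matrix of differential operators of orders $\left(\begin{smallmatrix}2\ell+2&2\ell+1\\2\ell+1&2\ell\end{smallmatrix}\right)$. Its principal symbol is the matrix of the Hermitian form

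$$(X,Y)\longmapsto\delta^{2n}|\xi|^{4r-4}\int_0^h\Big|(\mathcal N^rz)|\xi|^2X+\tfrac i3h(\mathcal N^{r-1}z)(\xi\cdot\nabla D)Y\Big|^2dz.\tag{5.2}$$

The first diagonal entry is elliptic. The polynomials $\mathcal N^rz$ and $\mathcal N^{r-1}z$ have different degrees, so they are linearly independent. Minimizing over $X$ and scaling in $h$, we obtain the Schur complement

$$q=\kappa_n\delta^{2n}h^{2n-1}|\xi|^{2\ell-2}(\xi\cdot\nabla D)^2,\qquad\kappa_n>0.\tag{5.3}$$

For example, $\kappa_3=1/90$.

We now use Bony's paradifferential calculus [19], [20, Ch. 10], through two facts.

1. If $y\in H^k(\mathbb R^2)$, $k>1$, and $\Phi$ is smooth with $\Phi(0)=0$, then $\Phi(y)-\operatorname{Op}(\Phi'(y))y\in H^{2k-1}$.
2. Suppose that the $j$th homogeneous term of each symbol is $C^{\rho-j}$ in $x$. Then products, adjoints and elliptic parametrices obey the usual symbolic rules, with remainders whose order is lower by $\rho$.

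Let $(\zeta,u)\in C([-t_0,t_0];H^s)$ be an irrotational solution with positive depth and $s$ large. Below, $c$ denotes constants depending only on $n$, and $O_k$ denotes paradifferential operators of order $k$. The sign $\equiv$ means equality modulo $L^\infty_tH^{2s-c}$. All functions in (5.1) lie in $H^{s-2n}$, so all remainders of the calculus belong to this class.

Put $\psi=\Delta^{-1}\nabla\cdot V$, with low frequencies removed, so that $V\equiv\nabla\psi$. Paralinearizing $p$ and $F$ and inverting the elliptic entry of (5.2), we obtain

$$D\equiv O_{-2\ell-2}\,p+O_{-1}\zeta,\qquad F\equiv\operatorname{Op}(q)\zeta+O_{2\ell-1}\zeta+O_{-1}p.$$

The divergence of the first equation in (5.1) is then a second-order elliptic equation for $p$. It gives

$$p\equiv-\operatorname{Op}(h)\psi+O_{-1}\psi+O_{-1}\zeta.$$

Taking the rotation instead, we get

$$\operatorname{rot}u=-h^{-2}\nabla h\times\nabla p\equiv\operatorname{Op}(\nabla h/h)\times\nabla\psi+O_0\psi+O_1\zeta.$$

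Recovering $u$ from its divergence and rotation yields

$$u\equiv\operatorname{Op}\Big(\frac{(\nabla h\times\xi)\,\xi^\perp}{h|\xi|^2}\Big)\psi+O_{-1}\psi+O_0\zeta.$$

We insert these formulas in the paralinearized evolution equations of (5.1). The first of them contains $\operatorname{Op}(\nabla h)\cdot u$, and $\nabla h\cdot\xi^\perp=-\nabla h\times\xi$. The result is

$$\begin{aligned}(\partial_t+\operatorname{Op}(u)\cdot\nabla)\zeta&\equiv\operatorname{Op}(g)\psi+O_{-1}\psi+O_0\zeta,\\(\partial_t+\operatorname{Op}(u)\cdot\nabla)\psi&\equiv\operatorname{Op}(q)\zeta+O_{2\ell-1}\zeta+O_0\psi,\end{aligned}\qquad g=\frac{(\nabla h\times\xi)^2}{h|\xi|^2}.\tag{5.4}$$

For a wave equation, the two coupling symbols would have opposite signs. Here both are positive on the open conic set

$$\Gamma=\{(t,x,\xi):|t|<t_0,\ \nabla h\times\xi\ne0,\ \xi\cdot\nabla D\ne0\}.$$

This forces additional regularity, as proved in Appendix C.

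**Lemma 4.** *If $(0,x_0,\xi_0)\in\Gamma$, then $\zeta(\cdot,0)$ belongs to $H^{2s-c}$ microlocally at $(x_0,\xi_0)$.*

### (b) Nonexistence for odd $n$

We pass from microlocal regularity to nonexistence, as Métivier [21] did for first-order nonhyperbolic systems.

**Theorem 5.** *Let $d=2$, $B=0$, $\gamma=0$, and let $n\ge3$ be odd. There is $s_n$ with the following property. For every $s\ge s_n$, there are irrotational data, arbitrarily small in $H^{2s-s_n}$, for which (2.7) has no solution $(\zeta,u)\in C([0,t_0];H^s)$ for any $t_0>0$.*

In particular, no fixed loss of derivatives restores existence.

*Proof.* Let $k=2s-c$ be the exponent in Lemma 4, and fix $x_0,\xi_0\ne0$. Choose an odd $\varphi\in C_c^\infty$ and an even $\zeta_1\in C_c^\infty$ such that

$$\xi_0\cdot\nabla\Delta\varphi(x_0)\ne0,\qquad\nabla\zeta_1(x_0)\times\xi_0\ne0.$$

Let $\chi$ be an even cutoff equal to one near $x_0$, and put

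$$\zeta_0=\zeta_1+\lambda\chi(x)\sum_{j\ge1}2^{-j(k-1/2)}\cos(2^j\xi_0\cdot x).$$

This function lies in $H^{k-1}$ but is not microlocally $H^k$ at $(x_0,\xi_0)$. For small $\lambda>0$ we still have $\nabla\zeta_0(x_0)\times\xi_0\ne0$. We multiply $\zeta_0$ and $\varphi$ by an arbitrarily small constant.

Compute $p_0$ from $h_0=1+\zeta_0$ and $D_0=\Delta\varphi$. With $\mathbb P$ the Leray projection, set

$$u_0=\nabla\varphi+\mathbb P(\nabla p_0/h_0).$$

Then $\nabla\cdot u_0=D_0$, and $V_0=u_0-\nabla p_0/h_0$ has zero rotation. The data $(\zeta_0,u_0)$ are even in $x$ and arbitrarily small in $H^{k-1-2n}$.

Suppose that a solution exists. Its depth is positive on some interval $[0,t_0]$. The system is invariant under $(\zeta,u)(x,t)\mapsto(\zeta,u)(-x,-t)$, so the solution extends to $[-t_0,t_0]$. Since $(0,x_0,\xi_0)\in\Gamma$, Lemma 4 contradicts the choice of $\zeta_0$. ∎

### (c) Nonexistence for even $n$

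The singularity of the linear dispersion relation found in [2] also obstructs the nonlinear problem.

**Theorem 6.** *Let $d=1$ or $2$, $B=0$, and let $n\ge2$ be even. There is $\chi\in C_c^\infty$ such that, for all small $\lambda>0$, the data $(\lambda\chi,0)$ admit no solution of (2.7) in $C^1([0,t_0];H^{2n+3})$ for any $t_0>0$.*

*Proof.* Let $T_0$ be the operator $T$ for $h=1$. It is the identity on solenoidal fields. On gradients it is multiplication by $P_n(\delta|\xi|)$, where $P_n$ is the Taylor polynomial of degree $2n$ of $\kappa\coth\kappa$ [2, §2(c)]. Its leading coefficient is negative, so $P_n(\delta|\xi_0|)=0$ for some $\xi_0\ne0$. Choose $\chi$ supported in the unit ball with $\hat\chi(\xi_0)\ne0$.

If a solution exists, then $w=u_t(\cdot,0)$ satisfies

$$T_0w=f,\qquad f=-\lambda h_0\nabla\chi-(T-T_0)w.$$

Put $[w]=|w|_0+|\nabla\cdot w|_{2n-1}$. Then $|(T-T_0)w|_0\le C\lambda[w]$, and $f$ is supported in the unit ball. Each derivative of $\hat f$ is therefore bounded by a constant times $|f|_0$.

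We have $P_n(\delta|\xi|)\,\xi\cdot\hat w=\xi\cdot\hat f$ with $\hat w\in L^2$. So $\xi\cdot\hat f$ vanishes on each sphere where $P_n(\delta|\xi|)$ does, to at least the same order. Taylor's formula near these spheres, and direct division elsewhere, give

$$[w]\le C|f|_0\le C\lambda(1+[w]).$$

For small $\lambda$, it follows that $f=-\lambda\nabla\chi+O(\lambda^2)$ in $L^2$. The identity $\xi_0\cdot\hat f(\xi_0)=0$ now gives $|\hat\chi(\xi_0)|\le C\lambda$, which is false for small $\lambda$. ∎

### (d) Remark

For $n=3$, freezing the coefficients in (5.4) gives the growth rate

$$\sqrt{gq}=\frac{\delta^3h^2}{\sqrt{90}}\,\frac{|\nabla h\times\xi|\,|\xi\cdot\nabla D|}{|\xi|},$$

which is unbounded in $\xi$. It vanishes at uniform states and for one-dimensional disturbances of one-dimensional waves. This explains why neither the dispersion relation nor the one-dimensional theory detects the instability. The symbol $g$ comes from the solenoidal part of $u$, whose derivatives $K_n$ does not control. The added term in (2.6) supplies that control. Evidence of ill-posedness for a different truncation, in the wave amplitude, was given by Ambrose, Bona & Nicholls [22].

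## 6. Conclusion

Relative to [1, 2] and the later work cited in §1, the new results are the following.

(i) A closed formula for the hierarchy, and the positivity of all its odd truncations (Theorem 1).

(ii) Well-posedness at every odd order on the time scale $1/\max(\epsilon,\beta)$, uniformly in $\delta$, with drying as the only possible breakdown (Theorems 2 and 3). This holds for Matsuno's models in one dimension and for the corrected models in two. The data need no sign condition and may be rotational.

(iii) The error bound $C\epsilon\delta^{2n+2}t$ for these models, over an uneven bottom and without surface tension (Theorem 4).

(iv) Nonexistence of solutions for the uncorrected odd models with $n\ge3$ in two dimensions, and for all even models (Theorems 5 and 6).

We have not decided whether drying actually occurs for $n\ge3$. Nor have we studied the growth of the constants with $n$, or the solitary waves of the odd models.

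## Appendix A. Proof of (3.11)

For $j\le n$ and $|\kappa|\le j$,

$$\delta^j|f|_{k+j}\le|f|_{X^k},\qquad\delta^j|\partial^\kappa f|_{Y^k}\le|f|_k.\tag{A1}$$

For a coefficient $c$ of index $j$ in (3.5), Moser's composition estimates give

$$|c|_\infty+|\nabla c|_{s-1-j}+\delta^j|\nabla c|_{s-1}\le C_0,\qquad|c-\tilde c|_\infty+\delta^j|c-\tilde c|_s\le C_0|\theta|_{X^{s-1}},\tag{A2}$$

$$|\nabla c|_{s-j}\le C_1\nu,\qquad|c-\tilde c|_{s+1-j}\le C_1|\theta|_s.\tag{A3}$$

*Proof of (3.11a, b).* In (3.5), one factor $\delta^j$ absorbs $\partial^\kappa$ by (A1). The other goes with the factor that carries the Sobolev norm in the product inequality

$$|fg|_k\le C\big(|f|_\infty|g|_k+|\nabla f|_{k-1}|g|_\infty\big).$$

With (A2), this gives (3.11a). It also bounds $J-\tilde J$ and $Q-\tilde Q$ in $Y^s$ by

$$C_1\big(\epsilon|v|_{X^s}+\epsilon^2|\theta|_{X^{s-1}}\big)\le C_1\epsilon N.$$

The bound for $a_u(w,w)$ follows from Lemma 1, with all factors other than the two derivatives of $w$ taken in $L^\infty$.

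*Proof of (3.11c).* The commutator $[\partial^\alpha,S]w$ is a sum of terms

$$\delta^{2j}\partial^\kappa\big(\partial^{\alpha'}c\ \partial^{\alpha''+\mu}w\big),\qquad\alpha'+\alpha''=\alpha,\quad\alpha'\ne0.\tag{A4}$$

If $|\alpha'|\le s/2$, take $\partial^{\alpha'}c$ in $L^\infty$. Otherwise take $\delta^j\partial^{\alpha'}c$ in $L^2$ and the other factor in $L^\infty$, noting that $|\alpha''|+n+2\le|\alpha|-1$. This proves the commutator bound.

The bound for $T^{-1}$ with $k=0$ follows from (3.1). For $k<s$ it follows by induction, using the commutator bound and $|[\partial^\alpha,h]w|_0\le C_0|w|_{|\alpha|-1}$ for $1\le|\alpha|<s$.

*Proof of the first estimate in (3.11d).* The bounds for $T^{-1}$ with $k=0$ and $k=n$ give

$$|\Lambda^{2n}T^{-1}f|_0\le C_0\big(|f|_{Y^0}+\delta^n|f|_{Y^n}\big)\le C_0|f|_0.$$

By duality, $T^{-1}\Lambda^{2n}$ is bounded on $L^2$. The operator $[\partial,T]\Lambda^{-2n}$ is bounded on $L^2$, and hence so is its adjoint $\Lambda^{-2n}[\partial,T]$. From $[\partial,T^{-1}]=-T^{-1}[\partial,T]T^{-1}$, we conclude that $T^{-1}\Lambda^{2n}$ is bounded on $H^1$. Consequently

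$$|\delta^{2j}T^{-1}\partial^\kappa f|_1\le C_0|f|_{1-j},\qquad|\delta^{j+1}T^{-1}\partial^\kappa f|_1\le C_0|f|_0.\tag{A5}$$

Consider (A4) with $w=v$. If $|\alpha'|\le s/2$, use the second inequality in (A5), together with $|\partial^{\alpha'}c|_\infty\le C_1\nu$ and $\delta^{j-1}|\partial^{\alpha''+\mu}v|_0\le N$. If $|\alpha'|>s/2$, use the first, together with $|\partial^{\alpha'}c|_{1-j}\le C_1\nu$ and $|\partial^{\alpha''+\mu}v|_{W^{n,\infty}}\le CN$.

For the remaining part of (3.10), (A3) gives $|\partial^\alpha((c-\tilde c)\partial^\mu\tilde u)|_{1-j}\le C_1\epsilon|\theta|_s$, and the first inequality in (A5) applies. Thus $|R_\alpha|_1\le C_1\nu N$.

*Proof of the second estimate in (3.11d).* The terms to be bounded are $\partial_i(\partial^{\alpha'}u_i\,\partial^{\alpha''}G)$ with $\alpha'\ne0$. By (3.11a), $|G|_{Y^s}\le C_0N$. By (3.5) and (A3), $|G|_{s-2n}\le C_1\delta^2N$.

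Multiplication by a $W^{n,\infty}$ function is bounded on $X^0$, and hence on $Y^0$. So if $|\alpha'|\le s/2$, the term is bounded in $Y^0$ by $C|u|_s|G|_{Y^s}$. Otherwise it is bounded in $L^2$ by $C|u|_{s+1}|G|_{s-2n}$. Both quantities are at most $C_1\epsilon N$.

All Sobolev embeddings used in this appendix hold because $s\ge4n+8$.

## Appendix B. Bounds for the exact velocity

Put $\nabla^\delta=(\nabla,\delta^{-1}\partial_\sigma)$. In the variables $(x,\sigma)$, (1.1) says that

$$\iint\mathsf M\nabla^\delta\phi\cdot\nabla^\delta\chi\,dx\,d\sigma=0\quad\text{whenever }\chi|_{\sigma=1}=0,$$

where $\mathsf M$ is the matrix of the quadratic form

$$(X,Y)\mapsto h\big|X-\delta h^{-1}(\nabla B+\sigma\nabla h)Y\big|^2+h^{-1}Y^2.$$

Under (4.1), $\mathsf M$ is uniformly positive, and as many of its horizontal derivatives as we need are uniformly bounded.

Apply $\partial^\alpha$, take $\chi=\partial^\alpha(\phi-\psi)$, and use $\nabla^\delta\psi=(V,0)$. Induction on $|\alpha|$ shows that $\nabla^\delta\phi$ is $O(\epsilon)$ in $L^2_\sigma H^k_x$. The same follows for $U$, for $u$ and, with one derivative less, for $\zeta_t=-\nabla\cdot(hu)$.

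The surface velocities are determined by

$$V=U_s+\delta^2W_s\nabla\zeta,\qquad\zeta_t=W_s-U_s\cdot\nabla\zeta.$$

This linear system has determinant $1+\delta^2|\nabla\zeta|^2$. Thus $U_s$, $W_s$ and, by (4.2), $V_t$ are $O(\epsilon)$ in Sobolev norms. Repeating the elliptic estimate with $\partial^\alpha\partial_t$ in place of $\partial^\alpha$ bounds the time derivative of $U$.

## Appendix C. Proof of Lemma 4

By a cutoff we mean a smooth real symbol $\chi(t,x,\xi)$, homogeneous of degree zero for large $\xi$, whose support in $(t,x,\xi/|\xi|)$ is compact in $\Gamma$. Let $(\mathrm P_k)$ be the statement that, for every cutoff,

$$\operatorname{Op}(\chi)\zeta\in L^2_tH^{k+\ell},\qquad\operatorname{Op}(\chi)\psi\in L^2_tH^k.$$

It holds for $k=s-2n$. We show that $(\mathrm P_k)$ implies $(\mathrm P_{k+1/2})$ as long as $k\le2s-c$.

For $0<\lambda\le1$, let $y_1$ and $y_2$ be the images of $\zeta$ and $\psi$ under

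$$\operatorname{Op}\big(\chi\,\langle\xi\rangle^{k+1/2}e^{-\lambda|\xi|^2}\big).$$

By (5.4),

$$(\partial_t+\operatorname{Op}(u)\cdot\nabla)y_1=\operatorname{Op}(g)y_2+r_1,\qquad(\partial_t+\operatorname{Op}(u)\cdot\nabla)y_2=\operatorname{Op}(q)y_1+r_2.$$

The commutators and lower-order terms have the form

$$r_1=O_{k+1/2}\,\zeta+O_{k-1/2}\,\psi,\qquad r_2=O_{k+2\ell-1/2}\,\zeta+O_{k+1/2}\,\psi,$$

up to remainders that are bounded in $L^2_tL^2$ because $k\le2s-c$. The symbols of these operators are supported in $\operatorname{supp}\chi$ and bounded uniformly in $\lambda$. Since $\ell\ge1$, $(\mathrm P_k)$ shows that $r_1$ and $y_1$ are bounded in $L^2_tL^2$, and $r_2$ in $L^2_tH^{-\ell}$, uniformly in $\lambda$.

Put $I^2=\int(|y_1|_\ell^2+|y_2|_0^2)\,dt$. We integrate $\frac d{dt}\operatorname{Re}(y_1,y_2)$ over time; there are no boundary terms. The sum of $\operatorname{Op}(u)\cdot\nabla$ and its adjoint is bounded on $L^2$, so

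$$\operatorname{Re}\int\big\{(\operatorname{Op}(g)y_2,y_2)+(y_1,\operatorname{Op}(q)y_1)\big\}\,dt\le CI.$$

Near $\operatorname{supp}\chi$, the symbols $g$ and $q$ are positive and elliptic, of orders $0$ and $2\ell$. By Gårding's inequality the left side is at least $C^{-1}I^2-C$, the lower-order norms being controlled by $(\mathrm P_k)$. Hence $I$ is bounded, and letting $\lambda\to0$ gives $(\mathrm P_{k+1/2})$.

After finitely many steps we reach $k=2s-c$. The first equation of (5.4) then shows that $\operatorname{Op}(\chi)\zeta$ and its time derivative both belong to $L^2_tH^k$. Thus $\operatorname{Op}(\chi)\zeta$ is continuous in time with values in $H^k$. Evaluation at $t=0$ proves the lemma.
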